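\documentclass{amsart}
\usepackage{amssymb,enumerate,fullpage,mathtools}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Qb}{\overline{\QQ}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Znr}{\widehat{\ZZ}_p^{\mathrm{nr}}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fpb}{\bar{\mathfrak{p}}}
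\newcommand{\DdR}{\mathbf{D}_{\mathrm{dR}}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\BDP}{L_{\fp}^{\mathrm{BDP}}}
\newcommand{\veps}{\varepsilon}
\newcommand{\htimes}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
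\newtheorem{rmk}[subsubsection]{Remark}

\title{Heegner classes over the eigencurve and over universal deformation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the big Heegner class of Jetchev--Loeffler--Zerbes to the whole eigencurve. For split $p$, under conditions on the residual representation, we also remove the finite slope hypothesis: we construct an integral family over the universal deformation ring which interpolates generalised Heegner cycles of all weights and all levels at $p$. This family is a map from local to global Galois cohomology, and its composite with localisation is multiplication by the Bertolini--Darmon--Prasanna $p$-adic $L$-function.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the theorems}

Fix an odd prime $p$ and an imaginary quadratic field $K$. The generalised Heegner cycles of \cite{BDP} give classes in $H^1(K,V_p(f)^*\otimes\chi)$, for a newform $f$ of weight $k+2\ge2$ and suitable Gr\"ossencharacters $\chi$ of $\infty$-type $(k-j,j)$, with $0\le j\le k$. Jetchev, Loeffler and Zerbes \cite[Theorem A]{JLZ} interpolate these classes when $\chi$ varies freely and $f$ moves in a sufficiently small disc around a noble point of the eigencurve. Their theorem is thus local on the eigencurve, and it is confined to forms of finite slope. We address both restrictions.

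Let $N\ge4$ be prime to $p$, with all its prime factors split in $K$, and choose $\fN$ with $\cO_K/\fN\cong\ZZ/N$. Let $\cE$ be the entire eigencurve of tame level $N$, and $\cE_K\to\cE$ the surface which also records $\chi$. Let $\cM$ be the coherent sheaf of Galois representations on $\cE$ dual to overconvergent modular symbols. In each classical weight $w$ there is a natural map $i_w$ from classical \'etale cohomology to the fibre of $\cM$ over $w$. It is injective on the cuspidal finite-slope part.

\begin{maintheorem}
There is a class
\[ z\in H^1\bigl(K,\Gamma(\cE_K,\cM\otimes\chi^{\mathrm{univ}})\bigr) \]
with the following property. Let $\chi$ be a Gr\"ossencharacter of conductor dividing $\fN p^\infty$ and $\infty$-type $(a,b)$, with $a,b\ge0$, and let $w$ be its weight. Then the restriction of $z$ to the fibre of $\cE_K$ over $\chi$ is $U_p^{-m}i_w(z_{\chi,m})$ for all large $m$, where $z_{\chi,m}$ is the generalised Heegner class of conductor $p^m$.
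\end{maintheorem}

No point is excluded, so $z$ is defined at critical, weight one, Eisenstein and non-classical points. The prime $p$ may decompose in any way in $K$. Near a noble point we recover \cite[Theorem A]{JLZ}, and this answers the globalisation question raised in \cite[\S1.3]{JLZ}.

We now leave the eigencurve. Suppose that $p=\fp\fpb$ splits, and let $\Sigma\ni p$ be a finite set of primes split in $K$. Let $\bar\rho$ be a modular two-dimensional mod $p$ representation of $G_\QQ$, unramified outside $\Sigma$, which satisfies
\begin{itemize}
\item[(H)] $p\ge5$; the restriction of $\bar\rho$ to $G_{\QQ(\mu_p)}$ is absolutely irreducible; its restriction to $G_{\Qp}$ has only scalar endomorphisms, and is not an extension of two characters with ratio $1$ or $\bar\chi_{\mathrm{cyc}}^{\pm1}$.
\end{itemize}
Pairs consisting of a deformation of $\bar\rho$ and a self-dual twisting character are parametrised by a ring $R$, finite over the big Hecke algebra. It has three $p$-adic parameters, one more than $\cE_K$, and carries a conjugate self-dual representation $\bV$ of $G_K$ which is free of rank 2. Its \emph{classical points} $x$ come from newforms of any weight $\ge2$ and any level at $p$, including supercuspidal ones. Each has a Heegner class $z_x\in H^1(K,V_x)$, formed from the $\Sigma$-depleted eigenform. That form also gives a basis $\omega_x$ of $\Fil^0\DdR(K_\fp,V_x^*(1))$. These objects are defined in \S\ref{sect:universal}. Put
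\[ \cH=H^1(K_\fp,\bV^*(1)), \]
a finitely generated $R$-module of generic rank 2.

\begin{maintheorem}
There is a unique class $\bz\in H^1(K,\bV\otimes_R\cH)$ such that, at every classical point $x$,
\[ (1\otimes\exp^*_x)(\bz)=z_x\otimes\omega_x. \]
\end{maintheorem}

Here $\exp_x^*$ is specialisation at $x$ followed by the dual exponential. The prime $p$ is not inverted in $R$. By the local Tate pairing, $\bz$ defines compatible linear maps
\[ \bz_R:H^1(K_\fp,\bV)\to H^1(K,\bV),\qquad \bz_x:H^1(K_\fp,V_x)\to H^1(K,V_x)\quad(x:R\to\Qb_p). \]
At a classical point, $\bz_x$ sends $\exp(\omega_x^\vee)$ to the Heegner class, where $\omega_x^\vee$ is the basis of the tangent space dual to $\omega_x$. Let $\BDP\in R$ be the square-root $p$-adic $L$-function of \cite{BDP} in this family (\S\ref{sect:BDP}).

\begin{maintheorem}
We have $\loc_\fp\circ\,\bz_R=\BDP\cdot\mathrm{id}$. Likewise $\loc_\fp\circ\,\bz_x=\BDP(x)\cdot\mathrm{id}$ for every $x:R\to\Qb_p$ with $H^0(K_\fp,V_x)=0$. In particular, at every classical point,
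\[ \loc_\fp(z_x)=\BDP(x)\exp(\omega_x^\vee). \]
\end{maintheorem}

Thus $\BDP$ annihilates the cokernel of $\loc_\fp$, and the formula of \cite{BDP} holds in all weights with no condition on the level at $p$. One might have hoped to replace $\bz$ by a single class in $H^1(K,\bV)$ interpolating non-zero multiples of the $z_x$. Corollary \ref{cor:nogo} shows that this is impossible unless $\BDP=0$.

The idea behind Theorem B is as follows. CM points give a cocycle with values in completed homology. Every value of this cocycle is a limit of modular symbols, and each symbol is the dual exponential of one of Kato's classes. A compact module built from $(\varphi,\Gamma)$-modules allows us to take the same limit in local Galois cohomology.

\subsection{Relation to earlier work}

Ordinary families of Heegner classes are due to Howard \cite{How}, and their higher weight specialisations were identified in \cite{Cas,Ota,Dis}. For finite slope, besides \cite{JLZ}, there are the constructions of Kobayashi \cite{Kob} and B\"uy\"ukboduk--Lei \cite{BL}, the quaternionic version of Rocha Walchek \cite{RW}, and Rockwood's results for spherical pairs \cite{Roc}. Loeffler and Rivero \cite{LR} study neighbourhoods of critical Eisenstein points. These finite-slope families all live over a single form or a small disc, as do those used recently in \cite{BN}. For one supersingular elliptic curve there are two bounded signed classes \cite{CaW}, which is consistent with the rank of $\cH$. We know of no earlier Heegner class over the whole eigencurve or over a universal deformation ring.

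Our proof of Theorem A regards the branching vector as a function, where \cite{JLZ} uses a distribution. We take this point of view from Greenberg--Seveso \cite{GS} and Rockwood. Hansen \cite{Han} glued Kato's classes over the eigencurve.

Theorem B is the Heegner counterpart of the universal zeta elements of Nakamura \cite{Nak} and Colmez--Wang \cite{CW}, and it uses Nakamura's theorem. Our Proposition \ref{prop:theta} is a weak form of Emerton's local--global compatibility \cite{Em1}, with a normalisation at classical points of the kind found in \cite{CW}. Zhou \cite{Zho} and Colmez--Wang use local--global compatibility to compare Kato's classes with modular symbols; we argue in the opposite direction. That the BDP $L$-function extends over deformation space was observed by Loeffler (see \cite{Loe} and \cite[\S7.3]{JLZ}).

\subsection{Potential generalisations}

We do not prove Theorems B and C for non-split $p$, or without (H). Hypothesis (H) is used to quote \cite{Nak} and to ensure that $\bar\rho|_{G_K}$ is irreducible. The results of \cite{CW} suggest that its local part can be relaxed. Shimura curves are not treated here, and since they have no cusps, Theorem B would need a different proof for them.

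\section{Notation and conventions}

\subsection{Galois representations}

Fix embeddings $K\subset\Qb\subset\CC$ and $\Qb\hookrightarrow\Qb_p$, the latter inducing $\fp$. Coefficient fields are enlarged when necessary. Our conventions for Gr\"ossencharacters are those of \cite[\S2]{JLZ}. The cyclotomic character has Hodge--Tate weight $+1$, and geometric Frobenius at $\ell$ has trace $a_\ell(f)$ on $V_p(f)$. We write $\Fr$ for arithmetic Frobenius, and $\sigma_a$ for the automorphism raising roots of unity to the $a$-th power. The Tate pairing is normalised so that $\exp$ and $\exp^*$ are adjoint. We write $\Gamma=\Gal(\QQ(\mu_{p^\infty})/\QQ)=\Delta\times\Gamma_1$, with $\Gamma_1\cong\Zp$.

\subsection{Abel--Jacobi classes}

Let $Y/\QQ$ be an open modular curve, $\bar Y=Y_{\Qb}$, and $S\subset Y(\Qb)$ a finite $G_K$-stable set. For a lisse sheaf $\cF$ we have the Gysin sequence and its Poincar\'e dual:
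\begin{gather}
0\to H^1(\bar Y,\cF(1))\to H^1(\bar Y\smallsetminus S,\cF(1))\to\textstyle\bigoplus_{P\in S}\cF_P\to0,\label{eq:gysin}\\
0\to\textstyle\bigoplus_{P\in S}\cF_P^\vee\to H^1_c(\bar Y\smallsetminus S,\cF^\vee)\to H^1_c(\bar Y,\cF^\vee)\to0.\label{eq:dual}
\end{gather}
Topologically, the middle term of \eqref{eq:gysin} is homology relative to $S$ and the cusps. Joining each point of $S$ to a cusp by a path therefore splits both sequences as modules, functorially in $\cF$.

If $G_K$ acts on $\phi\in\bigoplus\cF_P$ by a character $\chi^{-1}$, its coboundary is a class
\[ \AJ(\phi)\in H^1\bigl(K,H^1(\bar Y,\cF(1))\otimes\chi\bigr). \]
We choose the sign so that for constant $\cF$ this is induced by the Kummer map of the Jacobian. Let $\cV_k^\vee=\Sym^kV_p(E)$, where $E$ is the universal elliptic curve. If $\cF=\cV_k^\vee$, the points of $S$ have CM, and each $\phi_P$ is an eigenvector for the CM action, then $\AJ(\phi)$ is the Abel--Jacobi image of a combination of generalised Heegner cycles \cite[\S\S3.4--3.5]{JLZ}.

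\section{Heegner classes over the eigencurve}

\subsection{Spaces of distributions}

For $s\ge1$ let $Y^{(s)}$ classify triples $(E,t,C)$, with $t$ a point of order $N$ and $C$ a cyclic subgroup of order $p^s$. Put $Y=Y^{(1)}$ and
\[ \mathsf T(E,C)=\{v\in\Hom(T_pE,\Zp): v\bmod p\text{ is non-zero on }C[p]\}\cong\Zp^\times\times\Zp. \]
Let $\cW$ be weight space and $U\subset\cW$ an affinoid. For large $r$, let $D_{U,r}$ be Stevens's Banach module of distributions on the $r$-analytic functions on $\mathsf T$ which are homogeneous of the universal weight. The Iwahori group acts on each $D^\circ_{U,r}/p^n$ through a finite quotient, so these modules define \'etale sheaves. In the limit, \eqref{eq:dual} holds with coefficients $D_{U,r}$, and its terms have continuous Galois actions.

The operator $U_p$ comes from the $p$ isogenies $\pi:E\to E/C'$, with $C'\not\subset C$ of order $p$. On coefficients it pushes distributions forward along the bijection
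\begin{equation}\label{eq:Up}
\textstyle\bigsqcup_{C'}\mathsf T(E/C',\pi C)\xrightarrow{\ \pi^*\ }\mathsf T(E,C).
\end{equation}
For slope-adapted pairs $(U,h)$, the module $H^1_c(\bar Y,D_{U,r})^{\le h}$ is finite projective over $\cO(U)$ and independent of $r$. These modules define the eigencurve $\cE$, which contains the cuspidal Coleman--Mazur eigencurve \cite[\S3]{Bel}. Their $\cO(U)$-duals glue to a coherent sheaf $\cM$ on $\cE$.

Consider a classical weight $w(x)=x^k\veps_p(x)$, with $k\ge0$ and $\veps_p$ a character modulo $p^s$. The functions $v\mapsto\veps_p(v(c))Q(v)$, where $c$ generates $C$ and $Q$ is a homogeneous polynomial of degree $k$, form a sheaf $\cP_w$ on $Y^{(s)}$. It is the twist of $\cV_k^\vee$ by $\veps_p$. So $H_w=H^1(\bar Y^{(s)},\cP_w(1))$ is the classical cohomology of weight $k+2$ and character $\veps_p$ at $p$. Integration gives a surjection $D_{U,r}\to\cP_w^\vee$ for $U\ni w$. Dualising the induced map on $H^1_c$ gives a Hecke- and Galois-equivariant map $i_w:H_w\to\cM|_w$.

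\begin{lemma}
The map $i_w$ is injective on the cuspidal finite-slope part of $H_w$.
\end{lemma}

\begin{proof}
Pullback from $Y$ to $Y^{(s)}$ is bijective on the finite-slope part of $H^1_c(-,D_{U,r})$, because $U_p^{s-1}$ lowers the level from $p^s$ to $p$. On $Y^{(s)}$, the cokernel of $H^1_c(D_{U,r})\to H^1_c(\cP_w^\vee)$ embeds in $H^2_c$ of the kernel sheaf. This is a module of coinvariants, and its finite-slope part is Eisenstein (compare \cite[\S3]{Bel}). Now dualise.
\end{proof}

\subsection{CM points}

For $m\ge1$ let $S_m$ be the set of pairs $(A,t)$ over $\Qb$ with $\End A=\cO_{p^m}=\ZZ+p^m\cO_K$ and $t$ a generator of $A[\fN]$. We embed $S_m$ in $Y^{(s)}$, for $s\le m$, by taking $C$ to be the kernel of the $p^s$-isogeny to a curve with CM by $\cO_{p^{m-s}}$.

The module $A[p]$ is free of rank one over $\cO_{p^m}/p\cong\mathbf F_p[\epsilon]/\epsilon^2$, and $C[p]=\epsilon A[p]$. Hence $\mathsf T(A,C)$ is exactly the set of generators of $\Hom(T_pA,\Zp)$ over $\cO_{p^m}\otimes\Zp$. By the main theorem of complex multiplication,
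\[ \tilde S_m=\textstyle\bigsqcup_{(A,t)\in S_m}\mathsf T(A,C) \]
is therefore a torsor under $\Gal(K(\fN p^\infty)/K)$. The correspondence $U_p$ takes $S_m$ onto $S_{m+1}$, reaching each point once. So \eqref{eq:Up} gives $G_K$-equivariant bijections $\tilde S_{m+1}\to\tilde S_m$. Choose base points $v_m$ compatible with them.

Let $\cW_K$ be the character variety of $\Gal(K(\fN p^\infty)/K)$. As in \cite[\S2.4]{JLZ}, a point $\chi\in\cW_K$ has a weight and a character modulo $N$, and $\cE_K\subset\cE\times\cW_K$ is the locus where these agree with those of the eigenform. Define
\[ \phi_{\chi,m}(\sigma v_m)=\chi(\sigma). \]
This is a locally analytic function on $\tilde S_m$, homogeneous of the weight of $\chi$, and $G_K$ acts on it by $\chi^{-1}$.

Suppose that $\chi$ has $\infty$-type $(a,b)$, with $a,b\ge0$, and weight $w=x^{a+b}\veps_p$. Then
\[ \phi_{\chi,m}(uv)=\chi_0(u)u^a\bar u^b\phi_{\chi,m}(v)\qquad(u\in(\cO_{p^m}\otimes\Zp)^\times), \]
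where $\chi_0$ has finite order and equals $\veps_p$ on $\Zp^\times$. Take $m\ge s$ so large that $\chi_0$ is trivial on $1+p^m\cO_{K,p}$. Since $p^m\cO_K$ kills $C$, the restriction of $\phi_{\chi,m}$ to each $\mathsf T(A,C)$ then lies in $\cP_w$.

\begin{definition}
For such $\chi$ and $m$, the generalised Heegner class is $z_{\chi,m}=\AJ(\phi_{\chi,m})\in H^1(K,H_w\otimes\chi)$.
\end{definition}

\subsection{The global class}

\begin{proof}[Proof of Theorem A]
Let $(U,h)$ be slope-adapted, and $\tilde U\subset\cW_K$ an affinoid mapping to $U$. For large $r$, the function $\phi_{\chi^{\mathrm{univ}},m}$ with values in $\cO(\tilde U)$ is $r$-analytic. Integrating it gives a linear form
\[ \phi_m:\textstyle\bigoplus_{P\in S_m}(D_{U,r})_P\to\cO(\tilde U). \]
Extend $\phi_m$ to a form $\tilde\phi_m$ on $H^1_c(\bar Y\smallsetminus S_m,D_{U,r})$, using paths chosen once and for all. Then
\[ c_m(\sigma)=\chi^{\mathrm{univ}}(\sigma)\,\tilde\phi_m\circ\sigma^{-1}-\tilde\phi_m\qquad(\sigma\in G_K) \]
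factors through $H^1_c(\bar Y,D_{U,r})$. Restricting it to slope $\le h$ gives a continuous cocycle with values in the sections of $\cM\otimes\chi^{\mathrm{univ}}$ over the corresponding affinoid of $\cE_K$. The splitting is functorial in the coefficients, so these cocycles are compatible with changes of $U$, $\tilde U$, $r$ and $h$. They glue to a cocycle $c_m$ over $\cE_K$. Define $z=U_p^{-1}[c_1]$.

Since $U_p$ takes $S_m$ into $S_{m+1}$, it gives a morphism from the sequence \eqref{eq:dual} for $S_{m+1}$ to that for $S_m$. This morphism is $U_p$ on the right-hand terms. On the left-hand terms it is pushforward along $\tilde S_{m+1}\to\tilde S_m$, and its composite with $\phi_m$ is $\phi_{m+1}$. Hence $[c_{m+1}]=U_p[c_m]$, and $z=U_p^{-m}[c_m]$ for all $m$.

Finally, let $\chi$ be as in the theorem and $m$ large. The specialisation of $\phi_m$ at $\chi$ factors through $\bigoplus(\cP_w^\vee)_P$. Pullback to $Y^{(s)}$ and integration map the sequence \eqref{eq:dual} for $D_{U,r}$ to that for $\cP_w^\vee$. By naturality of the coboundary, $[c_m]$ specialises to $i_w(z_{\chi,m})$.
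\end{proof}

\begin{rmk}
At a noble point $f_\alpha$, the control theorem shows that $i_w$ identifies $V_p(f_\alpha)^*$ with the fibre of $\cM$. For a suitable base point, the polynomial $u^a\bar u^b$ is $\binom{a+b}{b}^{-1}$ times the vector $e_m^{[a,b]}$ of \cite[\S3.3]{JLZ}. So the specialisations of $z$ are those of \cite[Theorem 5.4.1]{JLZ}, up to the constant $\pm\frac12\#(\ZZ/N)^\times$. The constant appears because we sum over all of $S_m$.
\end{rmk}

\section{The universal family}\label{sect:universal}

From now on we are in the setting of Theorem B. We redefine $N$ to be $\prod_{\ell\in\Sigma\smallsetminus\{p\}}\ell^{2+\mathrm{sw}_\ell(\bar\rho)}$, where $\mathrm{sw}_\ell$ is the Swan conductor, and choose $\fN$ as before. We put $Z=(\ZZ/N)^\times\times\Zp^\times$.

\subsection{The Hecke algebra}

Let $\TT$ be the quotient of the universal deformation ring of $\bar\rho$, unramified outside $\Sigma$, by the intersection of the kernels of the points $V_p(f)$. Here $f$ runs over newforms of weight $\ge2$. Swan conductors do not change under reduction, so the depletion
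\[ g=\textstyle\sum_{(n,Np)=1}a_n(f)q^n \]
of each such $f$ has level $Np^s$ for some $s$. Thus $\TT$ is a local factor of the big Hecke algebra of tame level $N$. Under (H) it is the full deformation ring (see \cite{Nak}), but we do not need this. Let $\bW$ be the universal representation twisted by $\Zp(1)$.

A \emph{classical point} $x=(g,j)$ of $\TT$ is a $\Qb_p$-point with $W_x\cong V_p(f)(j+1)$, where $f$ has weight $k+2$ and $0\le j\le k$. It has \emph{weight two} if $k=0$. Define $\kappa:Z\to\TT^\times$ by $\det\bW(\sigma_d)=d_p\,\kappa(d)^{-1}$. If $g$ has character $\veps$, then $\kappa_x(d)=\veps(d)d_p^{k-2j}$.

We use two standard properties of $\TT$.
\begin{enumerate}[(T1)]
\item Twisting by characters of $\Gamma_1$ gives $\TT\cong\TT_0[[\Gamma_1]]$ and $\bW\cong\bW_0\htimes\Zp[[\Gamma_1]]$. Here $\TT_0$ is the quotient of $\TT$ on which $\kappa$ kills $1+p\Zp$. The weight two points of $\TT$ are the finite-order twists of those of $\TT_0$.
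\item The weight two points at which $W_x|_{G_{\Qp}}$ is irreducible are Zariski dense in the reduced rings $\TT$ and $\TT_0$.
\end{enumerate}
For (T2), the set of all weight two points is dense by Hida's theorem on independence of the weight \cite{Hid}. Those which are reducible at $p$ are twists of ordinary forms, so they lie in a closed subset of Krull dimension at most 3. Every component of $\TT$ has dimension at least 4, by the infinite fern argument of Gouv\^ea and Mazur \cite[\S2]{Em2}.

\subsection{A tower of modular curves}

Let $Y_n/\QQ$ classify elliptic curves $E$ with an embedding $\iota:\mu_N\hookrightarrow E$ and a symplectic isomorphism $\mu_{p^n}\times\ZZ/p^n\cong E[p^n]$. A point of the tower thus has a basis $e_1\in T_pE(-1)$, $e_2\in T_pE$. We normalise the pairing so that $\CC/(\ZZ+\ZZ\tau)$, with $\iota(e^{2\pi i/N})=1/N$, $e_1=1\otimes(2\pi i)^{-1}$ and $e_2=\tau$, is such a point. Then $Y_n(\CC)$ is the quotient of the upper half-plane by $\Gamma_1(N)\cap\Gamma(p^n)$. With $X_n$ the compactification, put
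\[ \bH=\varprojlim H^1(\bar Y_n,\Zp(1))=\varprojlim H_1(X_n(\CC),\mathrm{cusps};\Zp). \]

The tower has commuting automorphisms, defined over $\QQ$,
\begin{align*}
\langle d\rangle(E,\iota,e_1,e_2)&=(E,d\iota,d_pe_1,d_p^{-1}e_2)\qquad(d\in Z),\\
\varpi(E,\iota,e_1,e_2)&=(E/\mu_p,\ p^{-1}\pi\iota,\ p^{-1}\pi e_1,\ \pi e_2),
\end{align*}
where $\pi:E\to E/\mu_p$ is the projection. On the Tate curve, $\varpi$ is $q\mapsto q^p$. These automorphisms act on $\bH$ by pushforward.

Let $x=(g,j)$ be classical. Let $Y_\mu$ be the model of $Y_1(Np^s)$ classifying embeddings of $\mu_{Np^s}$, with $s$ large. Its cusp $\infty$ is rational, so the differential $\omega_g=g\,\frac{dq}q\,(2\pi i\,dw)^{\otimes k}$ is rational over the coefficient field. Here $w$ is the coordinate on $\CC/(\ZZ+\ZZ\tau)$.

Let $V_g\subset H^1_c(\bar Y_\mu,\cV_k)\otimes\Qb_p$ be the two-dimensional eigenspace of $g$ for all Hecke operators. The Eichler--Shimura relation on $Y_\mu$ gives $V_g^*\cong V_p(f)(k+1)$, and we identify
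\[ W_x=V_g^*(j-k). \]
Then $\omega_g$ is a basis of $\Fil^0\DdR(W_x^*(1))$. The identification is unique up to a scalar, which cancels in all the formulae below. Put
\[ v_x=\tfrac{(-1)^j}{j!}\,e_1^{k-j}e_2^j. \]
Multiply by $e_1^{k-j}e_2^j$ modulo $p^n$, take the trace from $Y_n$ to $Y_\mu$, pass to the limit, and rescale by $(-1)^j/j!$. After projection to $W_x$ we obtain a continuous $G_\QQ$-equivariant map
\[ s_x:\bH\to W_x,\qquad\text{with}\quad s_x\circ\langle d\rangle=\kappa_x(d)s_x. \]

\subsection{CM points and Heegner classes}\label{sect:CM}

Let $S$ be the set of points $(A,\iota,e_1,e_2)$ of the tower with $\End A=\cO_K$, $\iota(\mu_N)=A[\fN]$, $e_1\in T_\fp A(-1)$ and $e_2\in T_{\fpb}A$. By the Weil pairing, such a point amounts to $A$ with compatible generators $t$ of the groups $A[\bar\fN\fpb^n]$. So $S$ is a torsor under
\[ \cG=\Gal(K(\bar\fN\fpb^\infty)/K), \]
with $\Fr_{\mathfrak a}$ acting as $(A,t)\mapsto(A/A[\mathfrak a],t)$. In particular, \emph{$\varpi$ acts on $S$ as $\Fr_\fp$}. There is a homomorphism $Z\to\cG$ sending an integer $d$ to $\Fr_{(d)}$, and the image of $d$ acts on $S$ as $\langle d\rangle^{-1}$. Its kernel is $\cO_K^\times$ and its cokernel is the class group.

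Define
\[ R=\TT\otimes_{\kappa,\,\Zp[[Z]]}\Zp[[\cG]],\qquad \bV=\bW\otimes_\TT R(\bchi), \]
where $\bchi:\cG\to R^\times$ is the tautological character. We assume that $\kappa$ kills $\cO_K^\times$. This is automatic if $\cO_K^\times=\{\pm1\}$, and if it fails then $R=0$. The ring $R$ is finite free over $\TT$, and \'etale after inverting $p$. The relation $\bchi|_Z=\kappa$ makes $\bV$ conjugate self-dual. A point of $R$ is called classical, or of weight two, if its image in $\TT$ is so.

The character $\bchi$ is unramified at $\fp$. Put $u=\bchi(\Fr_\fp)^{-1}$, and fix a period $\Omega\in(R\htimes\Znr)^\times$ with $\Fr(\Omega)=u\Omega$. For a classical point set $\omega_x=\omega_g\otimes\Omega(x)^{-1}$.

\begin{lemma}\label{lem:H0}
\begin{enumerate}[(i)]
\item $H^0(K,\bV\otimes_RM)=0$ for every profinite $R$-module $M$.
\item At a classical point, $H^0(K_\fp,V_x)=H^0(K_\fp,V_x^*(1))=0$.
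\end{enumerate}
\end{lemma}

\begin{proof}
The restriction $\bar\rho|_{G_K}$ is semisimple by Clifford's theorem. It has only scalar endomorphisms, by (H) and the inclusion $G_{\Qp}\subset G_K$. So it is absolutely irreducible, and (i) follows by d\'evissage. In (ii), both Weil--Deligne representations are pure of weight $-1$ \cite{Sai}. Hence $1$ is not a Frobenius eigenvalue on the kernel of monodromy.
\end{proof}

The limit of the sequences \eqref{eq:gysin} for the images of $S$ in the $Y_n$ is an exact sequence
\begin{equation}\label{eq:ext}
0\to\bH\to\widetilde\bH\to\Zp[[S]]\to0,
\end{equation}
with commuting actions of $G_K$, $Z$ and $\varpi$. Fix $P_0\in S$ and put
\[ \mathcal C=\textstyle\sum_{\sigma\in\cG/Z}[\sigma P_0]\otimes\bchi(\sigma)\in\Zp[[S]]\otimes_{\Zp[[Z]]}R, \]
where $Z$ acts on $S$ by diamond operators. The summands are independent of the coset representatives. The group $G_K$ acts on $\mathcal C$ by $\bchi^{-1}$, and $\varpi$ acts by $u$.

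For classical $x$, the recipe defining $s_x$ maps \eqref{eq:ext} to the sequence \eqref{eq:gysin} for $\cV_k^\vee(j-k)$ on $Y_\mu$. Pass to the quotient of the latter sequence on which the diamond operators act by $\veps$. There $\mathcal C$ maps to $\phi_x=\sum_\sigma\chi_x(\sigma)v_x(\sigma P_0)$.

\begin{definition}
The Heegner class $z_x\in H^1(K,V_x)$ is the projection of $\AJ(\phi_x)$ to $V_x=W_x\otimes\chi_x$.
\end{definition}

\begin{rmk}
Consider any pair $(f,\chi)$ as in the introduction which is unramified outside $\Sigma$. We can move a character of $G_\QQ$ from $\chi$ to $V_p(f)^*$ so as to make $\chi$ unramified at $\fN\fp$. So $V_p(f)^*\otimes\chi$ is some $V_x$, for a twist of the residual representation, and (H) is invariant under twists. The usual Heegner class is a multiple of $z_x$, by uniqueness of toric functionals: at $\ell\in\Sigma$ the torus is split, and $g$ is the test vector with Kirillov function $1_{\ZZ_\ell^\times}$. This remark is not used below.
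\end{rmk}

\section{Local cohomology at $p$}

\subsection{A compact module}

For a finite $\Zp[G_{\Qp}]$-module $T$, let $D(T)$ be its $(\varphi,\Gamma)$-module, in the variable $X$. By \cite[\S II.4]{Col} there is a largest compact $\Zp[[X]]$-submodule $D^\sharp(T)$ on which $\psi$ is surjective, and $\psi$ is locally nilpotent on $D(T)/D^\sharp(T)$. For profinite $T$ we define $D$ and $D^\sharp$ by inverse limits. Put
\[ \cQ(T)=\{(y_i)_{i\in\ZZ}: y_i\in D^\sharp(T),\ \psi y_{i+1}=y_i\}_\Gamma, \]
where the subscript denotes coinvariants. This is a compact module, with an automorphism $\varpi:(y_i)\mapsto(y_{i+1})$.

Galois cohomology is computed by the Koszul complex of $\psi-1$ and $\gamma-1$ on $D(T)^\Delta$, where $\gamma$ generates $\Gamma_1$ \cite[\S I]{CC}. Since $\psi-1$ is bijective on $D/D^\sharp$, we may use $D^\sharp(T)^\Delta$ instead. This gives an exact sequence
\begin{equation}\label{eq:herr}
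0\to D^\sharp(T)^\Gamma/(\psi-1)\to H^1(\Qp,T)\to\cQ(T)^{\varpi=1}\to0.
\end{equation}
We normalise it compatibly with Fontaine's isomorphism $H^1_\Iw(\Qp,T)=D(T)^{\psi=1}$.

Now let $T$ be a lattice in a de Rham representation $V$, and put $F_m=\Qp(\mu_{p^m})$. The module $D^\sharp(T)$ is a bounded subset of the overconvergent module of some fixed radius \cite[\S II.7]{Col}. So for $m\ge m_0$ we have continuous maps
\[ \varphi^{-m}:D^\sharp(T)\to\Fil^0\bigl(F_m((t))\otimes\DdR(V)\bigr). \]
Let $\partial_m$ be the coefficient of $t^0$. Then $\partial_m\psi=p^{-1}\Tr_{F_{m+1}/F_m}\partial_{m+1}$. Hence
\[ \ev:\cQ(T)\to\Fil^0\DdR(V),\qquad y\mapsto p^{-m}\Tr_{F_m/\Qp}\partial_m(y_m), \]
is continuous and independent of $m$.

The reciprocity law of Cherbonnier and Colmez \cite[Th\'eor\`eme IV.2.1]{CC} says that $\ev$ agrees with $\exp^*$ on \emph{universal norms}, meaning the image of $H^1_\Iw(\Qp,T)$. These span $H^1(\Qp,V)$ if $H^2(\Qp,V)=0$.

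\subsection{Separation by weight two points}

For a finite free $\TT$-module $M$ with an unramified action of $G_{\Qp}$, put $D_M=(\Znr\htimes M)^{G_{\Qp}}$, with its Frobenius $\varphi$. We write $\ev_x$ for specialisation at a classical point $x$ followed by $\ev$.

\begin{proposition}\label{prop:Q}
Let $\bU$ be $\bW$ or $\bW^*(1)$.
\begin{enumerate}[(i)]
\item We have $H^1(\Qp,\bU\otimes_\TT M)=(\cQ(\bU)\otimes_\TT D_M)^{\varpi\otimes\varphi=1}$. On classes whose specialisation at $x$ lies in the span of the universal norms, $\exp_x^*=\ev_x\otimes1$.
\item If $y\in\cQ(\bU)$ satisfies $\ev_x(\varpi^iy)=0$ for all $i\in\ZZ$ and all $x$ of weight two, then $y=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (T1), $D^\sharp(\bU)=D^\sharp(\bU_0)\htimes\Zp[[\Gamma_1]]$ with the diagonal action of $\Gamma$. Its $\Gamma$-invariants are zero, and its coinvariants are $D^\sharp(\bU_0)^\Delta$.

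(i) We have $D^\sharp(\bU\otimes M)=D^\sharp(\bU)\otimes D_M$, with $\psi$ acting as $\psi\otimes\varphi^{-1}$. So $(y_i)\mapsto((1\otimes\varphi^{-i})y_i)$ identifies $\cQ(\bU\otimes M)$ with $\cQ(\bU)\otimes D_M$. It carries $\varpi$ to $\varpi\otimes\varphi$, and $\ev_x$ to $\ev_x\otimes1$. Now apply \eqref{eq:herr}, whose first term vanishes.

(ii) Represent $y$ by a sequence $(y_i)$ in $D^\sharp(\bU_0)^\Delta$. By (T2) and the exactness of $D$, it suffices to show that each $y_i$ vanishes in $D^\sharp(T)$, where $T$ is a weight two specialisation of $\bU_0$ which is irreducible at $p$. The maps $\ev_x$ for the finite-order twists of $T$ compute all isotypic components of $\partial_m(y_i)$ on which $\Delta$ acts trivially. The other components vanish because $y_i$ is $\Delta$-invariant. Hence each $y_i$ lies in
\[ \mathcal N=\{y'\in D^\sharp(T):\partial_m(y')=0\text{ for all }m\ge m_0\}. \]
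We show that $\mathcal N=0$, following an idea of Berger \cite{Ber}.

The Hodge--Tate weights of $V=T[1/p]$ are $0$ and $1$. So $\varphi^{-m}$ takes values in $F_m[[t]]\otimes\DdR(V)$, and $\partial_m$ is its reduction modulo $t$. It follows that $\mathcal N$ is stable under $\Zp[[X]]$, as well as under $\psi$ and $\Gamma$.

Take $y',y''\in\mathcal N$, and write $y'\wedge y''=h\delta$, where $\delta$ is an overconvergent basis of $D(\det V)$. Then $\varphi^{-m}(y'\wedge y'')$ is divisible by $t^2$, whereas $\varphi^{-m}(\delta)$ generates $tF_m[[t]]\otimes\DdR(\det V)$. So $h$ vanishes at $\zeta_{p^m}-1$ for all large $m$. As $h$ is bounded and overconvergent, $h=0$.

Thus if $\mathcal N\neq0$, it spans a $\Gamma$-stable line $\mathcal L\subset D(V)$. For $0\ne y'\in\mathcal N$, the identity
\[ y'=\textstyle\sum_{a=0}^{p-1}(1+X)^a\varphi\bigl(\psi((1+X)^{-a}y')\bigr) \]
shows that $y'$ lies on the line spanned by $\varphi(\mathcal L)$. So $\mathcal L$ is also $\varphi$-stable, contradicting the irreducibility of $V$.
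\end{proof}

Write $\cQ=\cQ(\bW^*(1))$ and $\cQ_R=\cQ\otimes_\TT R$.

\begin{corollary}\label{cor:sep}
We have $\cH=\cQ_R^{\varpi=u}$, and $\exp_x^*=\ev_x\otimes\Omega(x)^{-1}$ on $\cH$ at every classical point. A class in $\cH$ or in $H^1(K_\fp,\bV)$ which is killed by $\exp_x^*$ for all $x$ of weight two is zero.
\end{corollary}

\begin{proof}
Take $M=R(\bchi^{\pm1})$, for which $D_M=R\,\Omega^{\pm1}$ and $\varphi=u^{\pm1}$. The condition on universal norms holds by Lemma \ref{lem:H0}(ii) and local duality. For the last assertion, note that the fibres of $R$ over classical points of $\TT$ are reduced, and apply Proposition \ref{prop:Q}(ii).
\end{proof}

\section{Families of Heegner classes}

\subsection{Zeta elements}

The field $K$ plays no role in this subsection. For a classical point $x=(g,j)$ of $\TT$, let $W_{x,B}\subset W_x$ be the Betti realisation, with coefficients in $\Qb$. Let $F_\infty$ be the linear involution induced by complex conjugation. Pairing with $\omega_g$ gives a map $\per:W_{x,B}\to\CC$. Since $\omega_g$ and $F_\infty\omega_g$ are independent, a vector $\lambda$ is determined by $\per(\lambda)$ and $\per(F_\infty\lambda)$.

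Call $\zeta\in W_x\otimes H^1(\Qp,W_x^*(1))$ a \emph{zeta element for $x$} if
\[ (1\otimes\exp^*)\zeta=\lambda\otimes\omega_g,\qquad\text{with }\lambda\in W_{x,B},\quad F_\infty\lambda=\lambda,\quad\per(\lambda)=L(g,j+1). \]
This condition involves only the Betti, de Rham and $p$-adic realisations of $W_x$ and their comparison isomorphisms. So it does not depend on the modular curve used to realise $W_x$.

\begin{theorem}[Kato, Nakamura]\label{thm:KN}
Assume \textup{(H)}. There is an element $\zeta^\Iw\in\bW\otimes_\TT H^1_\Iw(\Qp,\bW^*(1))$ with the following property. Let $x=(g,0)$ be classical, and let $\eta$ be a character of $\Gamma_1$ such that $x\otimes\eta$ is classical. Then the specialisation $\zeta^\Iw(x,\eta)$ is a zeta element for $x\otimes\eta$.
\end{theorem}

This is the localisation at $p$ of the map in \cite[Theorem 1.1]{Nak}, for $n=1$, twisted by $\Zp(-1)$. That map specialises at each newform to Kato's, with the Euler factors in $\Sigma$ removed. The value formula is \cite[Theorem 12.5(1)]{Kat}; the factor $(2\pi i)^{k-j}$ appearing there is absorbed here in the Tate twist.

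\begin{corollary}\label{cor:zeta}
For each prime $\ell\notin\Sigma$ there is a universal norm $\zeta_\ell\in\bW\otimes_\TT H^1(\Qp\otimes\QQ(\mu_\ell),\bW^*(1))$ with the following property. Let $x=(g,j)$ be classical and $a\in(\ZZ/\ell)^\times$. Then the image of $\sigma_a\exp_x^*(\zeta_\ell)$ under $\QQ(\mu_\ell)\subset\Qb$ is $\lambda_a\otimes\omega_g$, where
\[ \lambda_a\in W_{x,B},\qquad F_\infty\lambda_a=\lambda_{-a},\qquad\per(\lambda_a)=\sum_{n\equiv a\ (\ell)}a_n(g)n^{-s}\Big|_{s=j+1}. \]
\end{corollary}

\begin{proof}
We first show that $\zeta^\Iw(x,1)$ is a zeta element for every classical $x$, including those with $j>0$. For a character $\eta$ of $\Gamma_1$, twisting gives a class $\zeta^\eta\in\bW\otimes H^1(\Qp,\bW^*(1))$, after extending scalars, whose specialisations are $\zeta^\eta_x=\zeta^\Iw(x\otimes\eta^{-1},\eta)$. If $\eta$ has finite order, these are zeta elements at all weight two points. So $\zeta^\eta=\zeta^1$ by Proposition \ref{prop:Q}. For fixed $x$, the class $\zeta_x^\eta$ is a bounded analytic function of $\eta$, and it is therefore constant. Taking $\eta=\langle\chi_{\mathrm{cyc}}\rangle^j$ proves the claim.

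Now let $G=\Gal(\QQ(\mu_\ell)/\QQ)$. Over each local factor of $\TT[G]$, the twist of the universal representation by the tautological character is a modular deformation of a twist of $\bar\rho$. It is unramified outside $\Sigma\cup\{\ell\}$. Apply the claim to these twists of $\bar\rho$, which again satisfy (H), and push the resulting classes forward to $\TT[G]$. Shapiro's lemma gives a class $\zeta_\ell$.

For a character $\nu$ modulo $\ell$, the realisations attached to $(g\otimes\nu,j)$ are those of $W_x$ twisted by $\sigma_a\mapsto\nu(a)^{-1}$. The zeta element property at this point says that $\sum_a\nu(a)\lambda_a$ is a Betti vector of sign $\nu(-1)$ and period $L(g,\nu,j+1)$, with the Euler factor at $\ell$ removed. Fourier inversion gives the result.
\end{proof}

\subsection{Modular symbols}

For $\beta\in\ZZ_{(p)}$, let $\xi_\beta\in\bH$ be the class of the vertical path from $i\infty$ to $\beta$, lifted to the tower by taking $e_2=\tau-\beta$. The definitions give
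\[ \xi_{\beta+1}=\xi_\beta,\qquad\varpi\xi_\beta=\xi_{p\beta},\qquad F_\infty\xi_\beta=\xi_{-\beta}. \]
The form $2\pi i\,dw$ takes the values $1$ on $e_1$ and $2\pi i(\tau-\beta)$ on $e_2$. So $s_x(\xi_\beta)\in W_{x,B}$ has period
\begin{equation}\label{eq:mellin}
\frac{(-1)^j}{j!}\int_{i\infty}^\beta g(\tau)\bigl(2\pi i(\tau-\beta)\bigr)^j\,\frac{dq}q=\sum_na_n(g)e^{2\pi in\beta}n^{-s}\Big|_{s=j+1}.
\end{equation}

The next lemma is a version of a classical application of Dirichlet's theorem to modular symbols.

\begin{lemma}\label{lem:dense}
The closed span of the elements $\xi_{b/\ell}-\xi_0$, for $b\in\ZZ$ and primes $\ell\notin\Sigma$, contains $\bH^0=\varprojlim H_1(X_n(\CC),\Zp)$.
\end{lemma}

\begin{proof}
Every class in $H_1(X_n(\CC),\ZZ)$ has the form $\{0,\gamma0\}=\{0,b/d\}$, with $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_1(N)\cap\Gamma(p^n)$. We may assume $b\ne0$. Multiplying $\gamma$ on the left by $\left(\begin{smallmatrix}1&0\\Np^nt&1\end{smallmatrix}\right)$ preserves the class and replaces $d$ by $d+Np^nbt$. Since $d$ is prime to $Np^nb$, we can arrange that $d=\ell$ is a large prime. As $p^n\mid b$, the class $\{0,b/\ell\}$ is the image of $\xi_{b/\ell}-\xi_0$ at level $n$.
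\end{proof}

\begin{proposition}\label{prop:theta}
There is a unique map $\Theta:\bH\to\bW\otimes_\TT\cQ$ such that
\begin{equation}\label{eq:theta}
(1\otimes\ev_x)(\varpi^i\Theta(\xi))=s_x(\varpi^i\xi)\otimes\omega_g
\end{equation}
for all $\xi\in\bH$, all $i\in\ZZ$ and all classical $x$. It is continuous and $\Zp$-linear. It commutes with $\varpi$ and with $G_\QQ$, the latter acting on the factor $\bW$, and it satisfies $\Theta\circ\langle d\rangle=\kappa(d)\Theta$.
\end{proposition}

\begin{proof}
Let $\mathcal B\subset\bH\times(\bW\otimes\cQ)$ be the set of pairs $(\xi,y)$ satisfying \eqref{eq:theta} with $y$ in place of $\Theta(\xi)$. It is a closed submodule of a compact module. By Proposition \ref{prop:Q}(ii), it projects injectively, and so homeomorphically, onto a closed submodule $\bH'\subset\bH$. It suffices to show that $\bH'=\bH$, since the equivariance properties then follow from uniqueness and those of $s_x$.

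Apply Proposition \ref{prop:Q}(i) to the representation $M$ induced from $\QQ(\mu_\ell)$. Here $D_M=\TT\otimes\ZZ[\mu_\ell]$ and $\varphi=\sigma_p$. So we may regard $\zeta_\ell$ as an element of $\bW\otimes\cQ\otimes\ZZ[\mu_\ell]$ fixed by $\varpi\otimes\sigma_p$. For $b\in\ZZ/\ell$ put
\[ y_b=\Tr_{\QQ(\mu_\ell)/\QQ}\bigl((e^{2\pi ib/\ell}-1)\zeta_\ell\bigr)\in\bW\otimes\cQ. \]
Then $\varpi y_b=y_{pb}$. By Corollary \ref{cor:zeta}, $(1\otimes\ev_x)y_b=t_b\otimes\omega_g$, where $t_b=\sum_a(e^{2\pi iab/\ell}-1)\lambda_a$ satisfies
\[ F_\infty t_b=t_{-b},\qquad\per(t_b)=\sum_na_n(g)(e^{2\pi inb/\ell}-1)n^{-s}\Big|_{s=j+1}. \]
The sum may run over all $n$, because the terms with $\ell\mid n$ vanish. By \eqref{eq:mellin}, the vectors $s_x(\xi_{b/\ell}-\xi_0)$ have the same two properties. So they equal the $t_b$. Replacing $b$ by $p^ib$ shows that $(\xi_{b/\ell}-\xi_0,y_b)\in\mathcal B$. Hence $\bH^0\subset\bH'$, by Lemma \ref{lem:dense}.

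The cusps are defined over cyclotomic fields. So the two-sided ideal $I\subset\Zp[G_\QQ]$ generated by the elements $\sigma\sigma'-\sigma'\sigma$ maps $\bH$ into $\bH^0$. Since $\bar\rho$ is absolutely irreducible, $G_\QQ$ spans $\End_\TT\bW$. The $\TT$-span of $I$ in this matrix ring is an ideal with commutative quotient, so it is the whole ring. Write $1=\sum c_\alpha\theta_\alpha$ in $\End_\TT\bW$, with $c_\alpha\in\TT$ and $\theta_\alpha\in I$. For any $\xi\in\bH$, the Galois equivariance of the $s_x$ gives $(\xi,\sum c_\alpha\Theta(\theta_\alpha\xi))\in\mathcal B$.
\end{proof}

\subsection{The universal class}

\begin{proof}[Proof of Theorem B]
The stabilisers of $Z$ on $S$ have order $\#\cO_K^\times$, which is prime to $p$. So $\Zp[[S]]$ is projective over $\Zp[[Z]]$, and \eqref{eq:ext} stays exact after completed tensor product with $R$. Push the resulting sequence out along $\Theta$, pull it back along $1\mapsto\mathcal C$, and twist the Galois action by $\bchi$. We obtain an extension
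\[ 0\to\bV\otimes_R\cQ_R\to\mathbf E\to R\to0 \]
of profinite $R[G_K]$-modules. It has a commuting action of $\varpi$, which is multiplication by $u$ on the quotient. The snake lemma for $\varpi-u$ and Corollary \ref{cor:sep} give an exact sequence
\[ 0\to\bV\otimes_R\cH\to\mathbf E^{\varpi=u}\to R\to\bV\otimes_R\cQ_R/(\varpi-u). \]
The image of $1$ under the last map is $G_K$-invariant, so it is zero by Lemma \ref{lem:H0}(i). We define $\bz\in H^1(K,\bV\otimes\cH)$ to be the class of the extension $\mathbf E^{\varpi=u}$.

Let $x$ be classical. By \eqref{eq:theta}, the pushout of $\mathbf E$ along $1\otimes\ev_x$ is the extension obtained from \eqref{eq:ext} and $\mathcal C$ by pushing out along $s_x\otimes\omega_g$. Its class is $z_x\otimes\omega_g$, by the definition of $z_x$. Since $\exp_x^*=\ev_x\otimes\Omega(x)^{-1}$ on $\cH$, this is the interpolation formula.

For uniqueness, Corollary \ref{cor:sep} embeds $\cH$ in the product of the finite free $\Zp$-modules $\exp_x^*(\cH)$. By Lemma \ref{lem:H0}(i), the functor $H^1(K,\bV\otimes_R-)$ preserves injections of profinite modules. In particular each $H^1(K,\bV\otimes\exp_x^*(\cH))$ is $p$-torsion-free. So $\bz$ is determined by the classes $(1\otimes\exp_x^*)(\bz)$.
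\end{proof}

\section{Explicit reciprocity laws}

\subsection{The BDP $p$-adic $L$-function}\label{sect:BDP}

For $n$ prime to $Np$, let $T_n\in\TT$ be the Hecke operator; its value at $(g,j)$ is $a_n(g)n^{-j}$. By the duality between Hecke algebras and $p$-adic modular forms \cite{Hid},
\[ \mathbf f=\textstyle\sum_{(n,Np)=1}n^{-1}T_nq^n \]
is a $\TT$-valued function on the Igusa tower of pairs $(E,\mu_{Np^\infty}\hookrightarrow E)$. It specialises at $(g,j)$ to $\theta^{-1-j}g$, where $\theta=q\frac{d}{dq}$, and it satisfies $\mathbf f\circ\langle d\rangle=\kappa(d)\mathbf f$. The points of $S$ give $\Znr$-points of this tower. We set
\[ \BDP=\Omega^{-1}\sum_{\sigma\in\cG/Z}\bchi(\sigma)\,\mathbf f(\sigma P_0). \]
Frobenius multiplies the sum by $u$, so $\BDP\in R$. Apart from the unit $\Omega$, this is the usual defining sum (see \cite[\S7.3]{JLZ}), applied to the $\Sigma$-depleted universal eigenform.

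\subsection{Weight two}

The following case of Theorem C is essentially known \cite{LZZ}. We include a proof in our normalisation.

\begin{lemma}\label{lem:wt2}
If $x$ has weight two, then $\loc_\fp z_x=\BDP(x)\exp(\omega_x^\vee)$.
\end{lemma}

\begin{proof}
Let $J$ be the Jacobian of the compactification of $Y_\mu$, and put $F(P)=\log_{\omega_g}(P-\infty)$. Over a finite extension, $z_x$ is the $g$-component of the Kummer class of $\sum_\sigma\chi_x(\sigma)(\sigma P_0-\infty)$. Local Kummer classes lie in the image of $\exp$, and their Bloch--Kato logarithm is the logarithm of $J$ \cite[\S3.10]{BK}. So it suffices to prove that $F=\theta^{-1}g$ on the $\overline\ZZ_p$-points of $Y_\mu$.

The model $Y_\mu$ is smooth over $\Zp$, so it maps to the N\'eron model of $J$. Hence $F$ is an analytic primitive of $\omega_g$ on each residue disc. So is $\theta^{-1}g$, and therefore $h=F-\theta^{-1}g$ is constant on each disc.

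We have $U_p\omega_g=0$, $U_p(\infty)=p\cdot\infty$ and $U_p\theta^{-1}g=0$. Therefore $\sum_{Q\in U_p(P)}h(Q)=0$ for every $P$. The $p$ points $Q$ all reduce to the preimage of $P\bmod\fp$ under Frobenius, so $h$ vanishes on that disc. Every disc arises in this way, and $h=0$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem C]
Cup product with $\loc_\fp\bz\in H^1(K_\fp,\bV\otimes\cH)$ defines an endomorphism
\[ \Phi:\cH\to H^2(K_\fp,\cH(1))=\cH. \]
Let $h\in\cH$, and let $x$ have weight two. Theorem B and Lemma \ref{lem:wt2} give
\[ \exp_x^*(\Phi h)=\langle\loc_\fp z_x,h_x\rangle\,\omega_x=\BDP(x)\exp_x^*(h). \]
By Corollary \ref{cor:sep}, $\Phi$ is multiplication by $\BDP$.

Now let $x:R\to\Qb_p$ be arbitrary and $c\in H^1(K_\fp,V_x)$. By definition, $\bz_x(c)$ is the image of $\bz$ under the linear form $h\mapsto\langle c,h_x\rangle$. Hence
\[ \langle\loc_\fp\bz_x(c),h_x\rangle=\langle c,(\Phi h)_x\rangle=\BDP(x)\langle c,h_x\rangle\qquad(h\in\cH). \]
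Suppose that $H^0(K_\fp,V_x)=0$. Then $H^2(K_\fp,\bV^*(1))$ vanishes near $x$, by duality and Nakayama's lemma. By base change, the $h_x$ therefore span $H^1(K_\fp,V_x^*(1))$. So $\loc_\fp\bz_x(c)=\BDP(x)c$.

By Lemma \ref{lem:H0}(ii) this applies at every classical point. Taking $c=\exp(\omega_x^\vee)$ gives the formula for $z_x$. Finally, for $c\in H^1(K_\fp,\bV)$, the class $\loc_\fp\bz_R(c)-\BDP c$ vanishes at all weight two points. It is zero by Corollary \ref{cor:sep}.
\end{proof}

\begin{corollary}\label{cor:nogo}
Suppose that $c\in H^1(K,\bV)$ satisfies $c_x=a_xz_x$, with $a_x\in\Qb_p$, at every classical point. Then $\loc_\fp c=0$, and $a_x=0$ whenever $\BDP(x)\ne0$.
\end{corollary}

\begin{proof}
Each $\loc_\fp z_x$ lies in the image of $\exp$, so it is killed by $\exp^*$. Hence $\loc_\fp c=0$, by Corollary \ref{cor:sep}. Theorem C now gives $a_x\BDP(x)\exp(\omega_x^\vee)=0$. The map $\exp$ is injective, by the purity used in Lemma \ref{lem:H0}.
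\end{proof}

\end{document}
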